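\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\l{\ell}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\wnot{{w_{\mathrm{o}}}}
\def\GW#1{\langle #1\rangle}

\title{Unfolded Curves and the Cyclic Symmetry\\ of Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gromov-Witten invariants of the flag manifold $Fl_n$ count
$\Z/n\Z$-equivariant rational curves joining two coordinate flags.
Postnikov's cyclic symmetry then follows by permuting the coordinates.
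\end{abstract}

\section{Introduction}
\label{se:intro}

This note gives a short proof of the cyclic symmetry of the Gromov-Witten
invariants of the complex flag manifold $Fl_n$, starting from their
definition as numbers of curves.

For $u,v,w\in S_n$, the invariant $\GW{\s_u,\s_v,\s_w}_d$ counts the rational
curves of degree~$d$ in $Fl_n$ that meet three Schubert varieties in general
position. Postnikov~\cite{P} discovered that it stays the same when the
entries of~$w$ are raised by one modulo~$n$, those of~$v$ are lowered by one,
and $d$ is suitably adjusted. Since the degree changes, the symmetry cannot
come from moving the curves by a constant matrix. We show that it does come
from a constant matrix once the curves are ``unfolded'' to an $n$-fold cover
of~$\P^1$. The argument consists of one limit computation and one commutation
relation between two matrices.

Several proofs are known. The original one rests on the quantum Monk formula
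of~\cite{FGP}, on generation of the quantum cohomology ring by divisor classes,
and on a case analysis of lengths. Li and Song~\cite{LS} use a
quantum-to-classical reduction, and Fan, Guo, Li, and Xiong~\cite{FGLX} a
Pieri-type formula in quantum $K$-theory. The proofs for arbitrary $G/P$
in~\cite{CMP,CP,IKN} go through the Peterson isomorphism and connect the
symmetry with Seidel's representation~\cite{Se}. The case of Grassmannians is
due to Agnihotri and Woodward~\cite{AW}.

Closest to ours is Belkale's geometric proof~\cite{Be}, also valid for every
$G/P$. He multiplies a curve by a one-parameter subgroup and determines how
the reference flags, the Schubert positions, and the degree change. This takes
a case analysis of roots, a codimension computation, and two opposite
inequalities. Our bijection, read on the original curves, is his
(Remark~\ref{re:Belkale}), and Lemma~\ref{le:unfold} resembles his local
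computation. The step that we believe to be new is
Proposition~\ref{prop:count}. It replaces two Schubert conditions by two
points and makes the bijection a constant matrix, so that no change of
position or degree is left to analyze. Unfolding itself is an instance of two
familiar devices: the passage from parabolic to equivariant
bundles~\cite{MS,Bi,TW}, and the principal grading of a loop
algebra~\cite{Kac}. No results about either are needed, and we use no
structural property of quantum cohomology, not even associativity.

\section{Gromov-Witten invariants}
\label{se:GW}

Write $Fl_n=GL_n(\C)/B$, where $B$ and $B_-$ denote the groups of invertible
upper and lower triangular matrices. A permutation $w\in S_n$ acts on the
standard basis of~$\C^n$ by $w\,e_r=e_{w(r)}$, and $\wnot$ is the longest
permutation. The points $wB$ are the {\it coordinate flags}; diagonal matrices
fix them. The cells $B_-wB/B$ partition $Fl_n$, and so do the cells $BwB/B$.
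The closure $X_w$ of $B_-wB/B$ has codimension $\l(w)$, and its cohomology
class is~$\s_w$.

A {\it curve\/} is a morphism $f:\P^1\to Fl_n$, possibly constant. A morphism
defined on~$\C^*$ extends uniquely to a curve. The $k$-dimensional subspace of
the flag $f(t)$ has a {\it Pl\"ucker vector\/} $p(t)\in\Lambda^k\C^n$, which we
take to be polynomial in~$t$ and without zeros in~$\C$. If $d_k$ is the degree
of this polynomial, then $\deg f=(d_1,\dots,d_{n-1})$. The curves of
degree~$d$, if there are any, form a variety of pure dimension
$N_d=\binom n2+2(d_1+\cdots+d_{n-1})$; see~\cite[Theorem~2]{FP}.

Let $d\in\Z^{n-1}$. If $\l(u)+\l(v)+\l(w)=N_d$, the {\it Gromov-Witten
invariant\/} $\GW{\s_u,\s_v,\s_w}_d$ is the number of curves of degree~$d$ with
$$
f(1)\in g_1X_u\,,\qquad f(\infty)\in g_2X_v\,,\qquad f(0)\in g_3X_w\,,
$$
for general $g_1,g_2,g_3\in GL_n$; see~\cite[Lemma~14]{FP}. Otherwise it is
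zero. The generating polynomials
$$
C_{u,v,w}=\sum_d \GW{\s_u,\s_v,\s_w}_d\; q^d,\qquad
q^d=q_1^{d_1}\cdots q_{n-1}^{d_{n-1}},
$$
are symmetric in $u,v,w$. They define the quantum product by
$\s_u*\s_w=\sum_v C_{u,v,w}\,\s_{\wnot v}$.

We shall use the definition in the following standard form. As is customary,
{\it the number of curves in an infinite set is taken to be zero}.

\begin{lemma}
\label{le:standard}
For all $g$ in a dense open subset of $GL_n$, the invariant
$\GW{\s_u,\s_v,\s_w}_d$ is the number of curves such that
\begin{equation}
f(0)\in B_-wB/B,\quad f(\infty)\in B\wnot vB/B,\quad f(1)\in gX_u\,,\quad
\deg f=d.
\label{eq:f}
\end{equation}
\end{lemma}

\proof
By Kleiman's theorem~\cite[Theorem~2]{Kl}, the preimage of a general translate
of a subvariety of $Fl_n^3$ under $f\mapsto(f(1),f(\infty),f(0))$ is empty or
has the expected dimension. So we may replace $X_v$ and $X_w$ by their open
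cells, and the set of curves is empty or infinite when
$\l(u)+\l(v)+\l(w)\ne N_d$. For general $g_2,g_3$ we can write
$g_3^{-1}g_2=b\,\wnot b'$ with $b,b'\in B_-$. Translation by $(g_3b)^{-1}$ then
gives~(\ref{eq:f}), with $g=(g_3b)^{-1}g_1$ general.
\endproof

\section{Cyclic symmetry}
\label{se:main}

Denote by $o\in S_n$ the cycle $r\mapsto r+1\pmod n$. For $1\leq i\leq n$, let
$\eps_i\in\Z^{n-1}$ consist of $i-1$ zeros followed by ones, and put
$q_{ij}=q^{\eps_i-\eps_j}$. Thus $q_{ij}=q_i\cdots q_{j-1}$ for $i<j$, and
$q_{ji}=q_{ij}^{-1}$.

\begin{theorem}
\label{th:main}
{\rm \cite[Theorem~4]{P}} \
Let $u,v,w\in S_n$, and put $i=v^{-1}(1)$ and $j=w^{-1}(n)$. Then
\begin{equation}
C_{u,\,o^{-1}v,\,ow}=q_{ij}\,C_{u,v,w}\,.
\label{eq:main}
\end{equation}
\end{theorem}

The proof is given in Section~\ref{se:proof}. To state the version with three
shifts, define, for $0\leq a\leq n$,
$$
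Q_{w,a}=\prod_{w(r)>n-a}q_{1r}\,,\qquad Q_{w,-a}=\prod_{w(r)\leq a}q_{r1}\,.
$$

\begin{corollary}
\label{cor:QQQ}
{\rm \cite[Corollary~5]{P}} \
If the integers $a,b,c\in[-n,n]$ have sum zero, then
$$
C_{o^au,\,o^bv,\,o^cw}=Q_{u,a}\,Q_{v,b}\,Q_{w,c}\;C_{u,v,w}\,.
$$
\end{corollary}

\proof
We have $Q_{w,a+1}=q_{1r}\,Q_{w,a}$, where
$r=(o^aw)^{-1}(n)=(o^{a+1}w)^{-1}(1)$. Also $q_{ij}=q_{1j}/q_{1i}$.
By~(\ref{eq:main}), both sides therefore acquire the same factor when one of
$a,b,c$ goes up by one and another goes down by one. Such steps lead from
$(0,0,0)$ to every admissible triple.
\endproof

\begin{remark}
{\rm
(Position of the monomial) \
In the arXiv text of~\cite{P}, the monomials of Theorem~\ref{th:main} and
Corollary~\ref{cor:QQQ} are printed on the opposite side of the equation. This
is a misprint: for $n=2$, $u=21$, $v=w=12$, the printed formula would read
$1=q_1^2$. What is proved there~\cite[Corollary~11]{P} is that the operator
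$O:\s_w\mapsto q_{jn}\,\s_{ow}$ commutes with quantum multiplication by
every~$\s_u$. The coefficients of $\s_{o\wnot v}$ in $\s_u*O(\s_w)$ and
$O(\s_u*\s_w)$ are $q_{jn}\,C_{u,o^{-1}v,ow}$ and $q_{in}\,C_{u,v,w}$, so that
statement is exactly~(\ref{eq:main}).
}
\end{remark}

\section{Unfolded curves}
\label{se:proof}

Let $D(z)=\mathrm{diag}(z,z^2,\dots,z^n)$, and let $\zeta$ be a primitive
$n$th root of unity. The {\it unfolding\/} of a curve~$f$ is the curve
$$
\tilde f(z)=D(z)\,f(z^n).
$$
Call a curve $F$ {\it equivariant\/} if $F(\zeta z)=D(\zeta)\,F(z)$. For
$w\in S_n$, let $m(w)=\sum_r w(r)\,\eps_r$ be the vector of partial sums
$m_k(w)=w(1)+\cdots+w(k)$.

\begin{proposition}
\label{prop:count}
For all $g$ in a dense open subset of $GL_n$, the invariant
$\GW{\s_u,\s_v,\s_w}_d$ is the number of equivariant curves such that
\begin{equation}
\begin{gathered}
F(0)=wB,\qquad F(\infty)=\wnot vB,\qquad F(1)\in gX_u\,,\\
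\deg F=nd+m(\wnot v)-m(w).
\end{gathered}
\label{eq:F}
\end{equation}
\end{proposition}

The reason is that unfolding contracts each cell to its coordinate flag.

\begin{lemma}
\label{le:unfold}
If $f(0)\in B_-xB/B$ and $f(\infty)\in ByB/B$, where $x,y\in S_n$, then
$$
\tilde f(0)=xB,\qquad \tilde f(\infty)=yB,\qquad
\deg\tilde f=n\deg f+m(y)-m(x).
$$
\end{lemma}

\proof
Near $t=0$ write $f(t)=A(t)\,xB$, where $A(t)\in GL_n$ is holomorphic and
$A(0)\in B_-$. The matrix $\tilde A(z)=D(z)\,A(z^n)\,D(z)^{-1}$ has entries
$z^{r-s}A_{rs}(z^n)$. Those off the diagonal tend to zero as $z\to0$: below it
$r-s>0$, while above it $r-s>-n$ and $A_{rs}(0)=0$. So $\tilde A(0)$ is an
invertible diagonal matrix, and $\tilde f(z)=\tilde A(z)\,xB$ tends to~$xB$.
In the same way, write $f(t)=A(t)\,yB$ near $t=\infty$ with $A(\infty)\in B$.
The two triangles exchange roles, $\tilde A(\infty)$ is invertible and
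diagonal, and $\tilde f(\infty)=yB$.

Now let $p(t)$ be the $k$th Pl\"ucker vector of~$f$, of degree~$d_k$. The
polynomial $P(z)=D(z)\,p(z^n)$ represents the $k$th subspace of $\tilde f(z)$
and has no zeros in~$\C^*$. Hence the $k$th entry of $\deg\tilde f$ is the
highest exponent in~$P$ minus the lowest. Put
$e_x=e_{x(1)}\wedge\cdots\wedge e_{x(k)}$. Near $t=0$ we have
$p(t)=h(t)\,A(t)\,e_x$ for a scalar function $h$ with $h(0)\neq0$, so
$$
P(z)=h(z^n)\,\tilde A(z)\,D(z)\,e_x=z^{m_k(x)}\,h(z^n)\,\tilde A(z)\,e_x\,.
$$
The lowest exponent is thus $m_k(x)$. Near $t=\infty$ the same formula holds
with $y$ in place of~$x$ and with $h(t)$ growing like $t^{d_k}$. The highest
exponent is thus $nd_k+m_k(y)$.
\endproof

\proofof{Proposition~\ref{prop:count}}
A curve $F$ is equivariant if and only if $D(z)^{-1}F(z)$ is a function
of~$z^n$. So unfolding is a bijection from all curves onto the equivariant
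ones. We have $\tilde f(1)=f(1)$, and Lemma~\ref{le:unfold} applies to every
curve, with unique $x$ and~$y$. Therefore $f$ satisfies~(\ref{eq:f}) if and
only if $\tilde f$ satisfies~(\ref{eq:F}).
\endproof

\proofof{Theorem~\ref{th:main}}
Since $D(\zeta)\,o=\zeta\,o\,D(\zeta)$ and scalars act trivially on flags, the
map $F\mapsto oF$ permutes the equivariant curves. It preserves the degree,
and it replaces $w$, $\wnot v$, $g$ by $ow$, $o\wnot v=\wnot o^{-1}v$, $og$.
Multiplication by~$o$ adds one to each entry of a permutation and then
subtracts~$n$ from the largest. That entry is in position~$j$ for~$w$ and in
position~$i$ for~$\wnot v$, so
$$
nd+m(\wnot v)-m(w)=n(d+\eps_i-\eps_j)+m(o\wnot v)-m(ow).
$$
Choose $g$ so that $g$ and $og$ are both general.
Proposition~\ref{prop:count} gives
$$
\GW{\s_u,\s_v,\s_w}_d=\GW{\s_u,\s_{o^{-1}v},\s_{ow}}_{d+\eps_i-\eps_j}
$$
for every $d\in\Z^{n-1}$, which is~(\ref{eq:main}).
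\endproof

\begin{remark}
\label{re:Belkale}
{\rm
(Belkale's transformation) \
We have $D(z)^{-1}o\,D(z)=z^{-1}o\,\mathrm{diag}(1,\dots,1,z^n)$. On the
original curves, $F\mapsto oF$ is therefore the map
$f(t)\mapsto o\,\mathrm{diag}(1,\dots,1,t)\,f(t)$. Up to the choice of
reference flags, this is the transformation of~\cite[Section~4]{Be}.
}
\end{remark}

\section{Coordinate triangle}
\label{se:example}

We finish with an illustration for $n=3$, where a flag is a point on a line
in~$\P^2$. An equivariant curve of degree $(1,0)$ keeps the line fixed at one
side of the coordinate triangle and moves the point from one vertex to the
other. It depends on a parameter $\gamma\in\C^*$. For $u=213$ the condition
$F(1)\in gX_u$ puts the point of $F(1)$ on a general line, and this
determines~$\gamma$. The table shows one orbit of~$o$, with $F=\tilde f$.
$$
\begin{array}{c|c|c|c|c}
\textrm{point of }F(z) & w & \wnot v & \textrm{point of }f(t) & d=\deg f\\
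\hline
e_1+\gamma z\,e_2 & 123 & 213 & e_1+\gamma\,e_2   & (0,0)\\
e_2+\gamma z\,e_3 & 231 & 321 & e_2+\gamma\,e_3   & (0,0)\\
e_3+\gamma z\,e_1 & 312 & 132 & e_3+\gamma t\,e_1 & (1,0)
\end{array}
$$
In each row $\GW{\s_{213},\s_v,\s_w}_d=1$. The first two rows are classical
intersection numbers, and the third is the term $q_1\s_{132}$ of
$\s_{213}*\s_{312}$. After unfolding, they differ only by a rotation of the
triangle.

\end{document}
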